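\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\hM}{\widehat M}
\newcommand{\hb}{\hat\beta}
\newcommand{\hp}{\hat\pi}
\newcommand{\hL}{\hat\Lambda}
\newcommand{\hP}{\hat\Phi}
\newcommand{\hJ}{\hat J}
\newcommand{\hD}{\hat\Delta}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of duality for measured quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lesieur's duality theorem for measured quantum
groupoids. The dual Haar weight is read off from the graph of the Fourier
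transform, and one identity shows that this is the graph of an injective
map. The modulus, the scaling operator, uniqueness of invariant weights and
weak regularity play no part. Neither does the invariance axiom on the
basis, so duality holds without it. The formulas for the fundamental objects
of the dual are then deduced from bi-duality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
Kustermans and Vaes \cite{KV1,KV2} extended Pontryagin duality to locally
compact quantum groups. Masuda, Nakagami and Woronowicz \cite{MNW} reached
the same objects from axioms that include the polar decomposition of the
antipode, and Van Daele \cite{VD} gave a shorter von Neumann algebraic
treatment. For groupoids, Vallin \cite{Val} and Enock and Vallin \cite{EV}
developed Hopf bimodules and pseudo-multiplicative unitaries.

Lesieur \cite{L} joined the two theories. His main theorem says that a
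measured quantum groupoid has a dual of the same kind and coincides with its
bi-dual. Enock \cite{E2} later found lighter, equivalent axioms. We know of
no proof of the duality theorem other than the original one.

That proof obtains the dual weight from a theorem which takes the modular
group of the weight as input. This group involves the modulus $\delta$. So
the proof first constructs $\delta$ and the scaling operator $\lambda$,
locates $\lambda$ by a uniqueness theorem, shows that $\delta$ is
group-like, proves a density theorem for elements integrable on both sides,
and establishes manageability and weak regularity.

\subsection{Aims and methods}
We construct the dual weight first and find its modular objects afterwards.
There are three steps.
\begin{enumerate}[1.]
\item A closed injective module map with dense domain and range is always
the GNS map of a weight (Lemma \ref{graph}). No modular data are needed.
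\item The closure of the graph of the Fourier transform is such a map. Both
closability and injectivity come from the identity \eqref{key}.
\item The Tomita operator of this weight implements the antipode. Comparing
polar decompositions gives the axioms of the dual.
\end{enumerate}
This proves duality and bi-duality (Theorems \ref{dual} and \ref{bidual})
without the preparation listed above, and without Lesieur's axiom
$\nu\circ\gamma_t=\nu$. The operators $\delta$ and $\lambda$ appear only
when we derive the formulas that mention them (Theorem \ref{formulas}).

We use standard modular and spatial theory and, in Section \ref{modulus}
only, Vaes' Radon--Nikodym theorem. No result of \cite{L} is used, but
several ideas are borrowed. The fundamental isometry, formula \eqref{right}
and the Fourier transform are those of \cite{L} and \cite{KV1}. Deducing
unitarity from the co-involution is familiar from Kac algebras \cite{ES}.
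Lemma \ref{graph} is the usual construction of the weight of a left Hilbert
algebra \cite[VII.2]{T} with the involution left out; see also
\cite[Appendix C]{MNW}. Lemma \ref{polar} is a standard argument on analytic
generators, used for quantum groups in \cite{KV2,VD}. The density of vectors
bounded on both sides is due to Okayasu, Ozawa and Tomatsu \cite{OOT}. The
elements in \eqref{key}, and the argument of Section \ref{unitarity}, come
from Kustermans' proof of unitarity \cite{KV1,VD}.

\subsection{Plan}
Section \ref{recalls} collects the tools. Section \ref{fund} constructs the
fundamental isometry, and Section \ref{def} restates the axioms in terms of
it. Section \ref{duality} proves duality and bi-duality. Section
\ref{modulus} computes the fundamental objects of the dual. Section
\ref{unitarity}, which the rest does not use, recovers Lesieur's unitarity
theorem for Hopf bimodules with no given antipode.

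\section{Recalls and three lemmas}\label{recalls}

Throughout, $N$ is a von Neumann algebra with a normal semi-finite faithful
(n.s.f.) weight $\nu$. Representations are normal and unital. For sets of
operators, \emph{closed} and \emph{dense} refer to the $\sigma$-weak
topology. Scalar products are linear on the left.

\subsection{Weights \cite{St,T}}
Let $\varphi$ be an n.s.f.\ weight on $A$, with GNS map
$\Lambda:\cN_\varphi\to H$, Tomita operators $S=J\Delta^{1/2}$ and $F=S^*$,
and modular group $\sigma$. We use the following facts.
\begin{enumerate}[(W1)]
\item The graph of $\Lambda$ is closed in $A\times H$, where $H$ has the
weak topology. For entire $a$,
$\Lambda(xa)=J\sigma_{i/2}(a)^*J\Lambda(x)$.
\item $xJ\Lambda(e)=JeJ\Lambda(x)$ for $x,e\in\cN_\varphi$. Conversely, if
$x\in A$ and $xJ\Lambda(e)=JeJ\zeta$ for all $e$ in a core of $\Lambda$,
then $x\in\cN_\varphi$ and $\Lambda(x)=\zeta$.
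\item A dense subspace of the domain of a positive nonsingular operator $D$
is a core if it is $D^{it}$-invariant. A $\sigma$-invariant left ideal
$\mathfrak n\subset\cN_\varphi$ is dense if and only if
$\Lambda(\mathfrak n)$ is. In that case $\mathfrak n$ is a core for
$\Lambda$, and $\Lambda(\mathfrak n^*\mathfrak n)$ is a core for $S$.
\item If $a,b$ are bounded and $b\Delta^{1/2}\subset\Delta^{1/2}a$, then
$t\mapsto\Delta^{it}a\Delta^{-it}$ has a bounded analytic extension to
$-\frac12\le\operatorname{Im}z\le0$, equal to $\Delta^{it}b\Delta^{-it}$ at
$t-\frac i2$.
\end{enumerate}

\begin{lemm}\label{graph}
Let $A$ be a von Neumann algebra on $H$. Let $\cG$ be a closed subspace of
$A\times H$, stable under $(y,\xi)\mapsto(zy,z\xi)$ for $z\in A$. If both
projections of $\cG$ are injective with dense range, then $\cG$ is the graph
of a GNS map for an n.s.f.\ weight on $A$.
\end{lemm}

\begin{proof}
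Write $\cG$ as the graph of $\Lambda:\mathfrak n\to H$. For $a\ge0$ put
$\varphi(a)=\|\Lambda(a^{1/2})\|^2$ if $a^{1/2}\in\mathfrak n$, and
$\varphi(a)=\infty$ otherwise. By polar decomposition, $\varphi(y^*y)$ is
finite exactly when $y\in\mathfrak n$, and then equals $\|\Lambda(y)\|^2$.

For $a,b\ge0$ and $c=(a+b)^{1/2}$, choose $u,v\in A$ with $a^{1/2}=uc$,
$b^{1/2}=vc$ and $(u^*u+v^*v)c=c$. Then $c\in\mathfrak n$ if and only if
$uc,vc\in\mathfrak n$, and in that case
$\|u\Lambda(c)\|^2+\|v\Lambda(c)\|^2=\|\Lambda(c)\|^2$. So $\varphi$ is
additive.

If $a_i\uparrow a$ and $m=\sup\varphi(a_i)<\infty$, then
$a_i^{1/2}\to a^{1/2}$ and $\Lambda(a_i^{1/2})$ has a weak cluster point.
As $\cG$ is closed, $\varphi(a)\le m$. So $\varphi$ is normal. It is
faithful because $\Lambda$ is injective, and semi-finite because
$\mathfrak n$ is dense.
\end{proof}

\begin{lemm}\label{polar}
Let $\mathcal A$ be a vector space with an involution and a group
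$(\theta_z)_{z\in\mathbb C}$ of linear maps such that
$\theta_z(a)^*=\theta_{\bar z}(a^*)$. Let $f,g:\mathcal A\to\mathcal L(H)$
be linear and $*$-preserving, with $z\mapsto f(\theta_za)$ entire and
bounded on horizontal strips. If $g(a)^*S\subset Sf(\theta_{i/2}a)$ for all
$a$, then
\[
\Delta^{it}f(a)\Delta^{-it}=f(\theta_ta),\qquad Jf(a)^*J=g(a).
\]
\end{lemm}

\begin{proof}
Put $c=Jg(a)^*J$. The hypothesis for $a$, and the adjoint of the hypothesis
for $a^*$, read
\[
c\Delta^{1/2}\subset\Delta^{1/2}f(\theta_{i/2}a),\qquad
f(\theta_{-i/2}a)\Delta^{1/2}\subset\Delta^{1/2}c.
\]
Hence $f(a)\Delta\subset\Delta f(\theta_ia)$ for all $a$. Let $\xi,\eta$
have compact spectral support for $\log\Delta$. The entire function
$(f(\theta_za)\Delta^{iz}\xi|\Delta^{i\bar z}\eta)$ has period $i$ and is
bounded on horizontal strips, so it is constant. Taking $z=t$ gives the
first formula, and taking $z=i/2$ gives $c=f(a)$.
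\end{proof}

\subsection{Relative tensor products \cite{C,S,T}}
Let $\alpha$ be a representation of $N$ on $L$, and $\beta$ an
anti-representation on $K$. The space $D_\alpha(L)$ of bounded vectors
consists of those $\eta$ with $\omega_\eta\circ\alpha\le C\nu$ for some $C$;
likewise for $D_\beta(K)$. Both are dense. In the relative tensor product
$K{}_\beta\otimes_\alpha L$ over $\nu$, the vector $\xi\otimes\eta$ is
defined when either factor is bounded. A bounded factor gives a bounded
operator: $\lambda_\xi\eta=\xi\otimes\eta=\rho_\eta\xi$. We have
$\lambda_w^*\lambda_v\in\alpha(N)$ and, for entire $n$,
\begin{equation}\label{bal}
\lambda_{\beta(n)\xi}=\lambda_\xi\,\alpha(\sigma^\nu_{-i/2}(n)),\qquad
\rho_{\alpha(n)\eta}=\rho_\eta\,\beta(\sigma^\nu_{i/2}(n)).
\end{equation}
There is a \emph{basis} $(w_i)$ of $D_\beta(K)$, meaning that
$\sum\lambda_{w_i}\lambda_{w_i}^*=1$.

Intertwiners preserve bounded vectors and can be tensored. The same holds
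for unitaries that twist both actions by one $\nu$-preserving automorphism.
It also holds, with a flip, for anti-unitaries that exchange left and right
actions.

\begin{lemm}\label{bounded}
The following statements hold, as do their mirror images.
\begin{enumerate}[i)]
\item Let $D\subset D_\beta(K)$ be a dense subspace of $K$, stable under
$\beta(n)$ for entire $n$. Then every $\lambda_\xi$ lies in the closure of
$\{\lambda_{\xi'}:\xi'\in D\}$.
\item Every $\eta\in L$ lies in the closure of
$\alpha(N)\eta\cap D_\alpha(L)$. Hence $D_\alpha\cap D_\beta$ is dense when
$\alpha$ and $\beta$ commute on one space.
\end{enumerate}
\end{lemm}

\begin{proof}
i) We have $\lambda_\xi=R(\xi)\otimes1$, where
$R(\xi)\in E=\mathrm{Hom}_{N^o}(H_\nu,K)$ is the operator attached to $\xi$.
The closure of $R(D)$ is a right $N$-submodule of $E$, so it equals $pE$ for
a projection $p\in\beta(N)'$. Since $pK\supset D$, we get $p=1$.

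ii) Put $\psi=\nu+\omega_\eta\circ\alpha$. In the standard form of $N$, the
map $\Lambda_\psi(x)\mapsto\Lambda_\nu(x)$ extends to a contraction with
dense range that commutes with $N$. Write it as $JtJ$ with $t\in N$. For
$x,e\in\cN_\nu=\cN_\psi$,
\[
xtJ\Lambda_\psi(e)=xJ\Lambda_\nu(e)=JeJ\Lambda_\nu(x),
\]
so $\Lambda_\psi(xt)=\Lambda_\nu(x)$ by (W2). If $b$ is entire for
$\sigma^\psi$, then
\[
\|\alpha(xtb)\eta\|\le\|\Lambda_\psi(xtb)\|
\le\|\sigma^\psi_{i/2}(b)\|\,\|\Lambda_\nu(x)\|.
\]
Thus $\alpha(tb)\eta$ is bounded, and the elements $tb$ are dense in $N$.
For the last claim, apply this to $\alpha$ and then to $\beta$.
\end{proof}

\subsection{Operator-valued weights \cite{H}, \cite[\S10]{EN}}\label{ovw}
Let $\alpha:N\to A$ be faithful. Haagerup's theorem says that
$\sigma_t\circ\alpha=\alpha\circ\sigma_t^\nu$ if and only if
$\varphi=\nu\circ\alpha^{-1}\circ T$ for an n.s.f.\ operator-valued weight
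$T$ from $A$ to $\alpha(N)$, which is then unique. In that case put
\[
\hb(n)=J\alpha(n)^*J,\qquad \cN=\cN_\varphi\cap\cN_T .
\]
Then $\cN$ is a dense $\sigma$-invariant left ideal containing
$\cN_T\alpha(\cN_\nu)$. An element $x\in\cN_\varphi$ lies in $\cN$ if and
only if $\Lambda(x)\in D_{\hb}$, that is, $J\Lambda(x)\in D_\alpha$. For
such $x$,
\[
\lambda_{\Lambda(x)}^*\lambda_{\Lambda(x)}=T(x^*x),\qquad
\rho_{J\Lambda(x)}^*\rho_{J\Lambda(x)}=\beta(\alpha^{-1}T(x^*x)).
\]

Let $\cT$ be the span of the products $e^*f$, where $e$ and $f$ are Gaussian
averages $\int e^{-k(t-z)^2}\sigma_t(x)\,dt$ with $x\in\cN\cap\cN^*$, $k>0$,
$z\in\mathbb C$. It is stable under $*$ and all $\sigma_z$. The space
$\Lambda(\cT)=J\Lambda(\cT)$ is dense and lies in $D_\alpha\cap D_{\hb}$.
For $a\in\cT$, the map $z\mapsto\lambda_{\Lambda(\sigma_z(a))}$ is entire.

\section{The fundamental isometry}\label{fund}

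\subsection{Definitions}
A \emph{Hopf bimodule} $(N,M,\alpha,\beta,\Gamma)$ consists of a faithful
representation $\alpha$ and a faithful anti-representation $\beta$ of $N$ in
$M$, with commuting ranges, and a co-associative normal $*$-homomorphism
$\Gamma:M\to M{}_\beta*_\alpha M$ with
$\Gamma(\alpha(n)\beta(m))=\alpha(n)\otimes\beta(m)$.

If $L,L'$ are $M$-modules, then $L\boxtimes L'=L{}_\beta\otimes_\alpha L'$
is an $M$-module through $\Gamma$. For $v,w\in D_\beta$ and
$p,q\in D_\alpha$, define maps from $M$ to $M$ by
\[
C_{v,w}(x)=\lambda_w^*\Gamma(x)\lambda_v,\qquad
C'_{p,q}(x)=\rho_q^*\Gamma(x)\rho_p .
\]
An operator belongs to the fiber product if and only if its slices of both
kinds belong to $M$. Co-associativity means that every $C_{v,w}$ commutes
with every $C'_{p,q}$. It also gives
$C_{v\otimes v',w\otimes w'}=C_{v',w'}C_{v,w}$.

Let $T$ be an n.s.f.\ operator-valued weight from $M$ to $\alpha(N)$, and
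$\Phi=\nu\circ\alpha^{-1}\circ T$. We use the notation of Section
\ref{recalls} for $\Phi$. The weight $T$ is \emph{left invariant} if
$(\id*T)\Gamma(x)=T(x)\otimes1$ for $x\in\mathcal M_T^+$; equivalently,
$(\id*\Phi)\Gamma(x)=T(x)$. Here $(\id*\Phi)\Gamma(x)$ is an extended
positive element, whose lower semi-continuous quadratic form is
$v\mapsto\Phi(C_{v,v}(x))$ on $D_\beta$ \cite{E1}.

We assume $T$ left invariant. Then $C_{v,w}(\cN)\subset\cN$, because
$C_{v,w}(x)^*C_{v,w}(x)\le\|\lambda_w\|^2C_{v,v}(x^*x)$. We write
$H\otimes L$ for $H{}_{\hb}\otimes_\alpha L$.

\subsection{Construction and commutation relations}

\begin{prop}\label{X}
For each $M$-module $L$ there is a unique isometry
$X_L:H\otimes L\to L\boxtimes H$ such that
\begin{equation}\label{defX}
\lambda_w^*X_L(\Lambda(x)\otimes v)=\Lambda(C_{v,w}(x))
\qquad(x\in\cN,\ v,w\in D_\beta(L)).
\end{equation}
It satisfies
\begin{equation}\label{right}
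(1\otimes JeJ)X_L\lambda_{\Lambda(x)}=\Gamma(x)\rho_{J\Lambda(e)}
\qquad(x,e\in\cN),
\end{equation}
as well as:
\begin{enumerate}[a)]
\item $X_L(x\otimes1)=\Gamma(x)X_L$ for $x\in M$;
\item $X_L(1\otimes\beta(n))=(1\otimes\hb(n))X_L$ for $n\in N$;
\item $X_{L'}(1\otimes t)=(t\otimes1)X_L$ for $M$-module maps $t:L\to L'$;
\item $X_{L\boxtimes L'}=(1\otimes X_{L'})(X_L\otimes1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a basis $(w_i)$. Then
$\sum_iC_{v,w_i}(x)^*C_{v',w_i}(x')=C_{v',v}(x^*x')$. By invariance and
polarization,
\[
\sum_i(\Lambda(C_{v',w_i}x')|\Lambda(C_{v,w_i}x))=(T(x^*x')v'|v)
=(\Lambda(x')\otimes v'|\Lambda(x)\otimes v).
\]
So $\sum_iw_i\otimes\Lambda(C_{v,w_i}x)$ converges. Its image under
$\lambda_w^*$ is $\Lambda(C_{v,w}x)$ by (W1). This defines the isometry.

Formula \eqref{right} follows from \eqref{defX} and (W2). It gives a) and c)
at once, since the operators $1\otimes JeJ$ have no common kernel. It gives
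b) because $\rho_{J\Lambda(e)}\beta(n)=\rho_{J\Lambda(e\alpha(n^*))}$ for
entire $n$, by \eqref{bal}.

The right side of d) makes sense by a) and b). Evaluate both sides on
$\Lambda(x)\otimes v\otimes v'$ and apply $\lambda_{w'}^*\lambda_w^*$. The
results are $\Lambda(C_{v\otimes v',w\otimes w'}x)$ and
$\Lambda(C_{v',w'}C_{v,w}x)$, which are equal.
\end{proof}

Put $X=X_H$. Lesieur's operator is $W=\Sigma X^*$, where $\Sigma$ is the
flip. Its pentagonal relation is d), combined with c) for the module map
$X:H\otimes H\to H\boxtimes H$.

\subsection{The two legs}
For $\zeta\in D_{\hb}(H)$, $\eta\in D_\alpha(H)$, $\xi\in D_\beta(L)$ and
$\eta'\in D_\alpha(L)$, put
\[
\pi(\zeta,\eta)=\rho_\eta^*X\lambda_\zeta,\qquad
\hp_L(\xi,\eta')=\rho_{\eta'}^*X_L^*\lambda_\xi,\qquad \hp=\hp_H .
\]
These are the slices $(\id*\omega_{\zeta,\eta})(W^*)$ and, for $L=H$,
$(\omega_{\xi,\eta'}*\id)(W)$. By c), $\pi(\zeta,\eta)$ belongs to $M$ and
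acts on $L$ as $\rho_\eta^*X_L\lambda_\zeta$. Hence
\begin{equation}\label{fubini}
(\xi|\pi(\zeta,\eta)\eta')=(\hp_L(\xi,\eta')\eta|\zeta).
\end{equation}
By \eqref{right},
\begin{equation}\label{leg}
\pi(\Lambda(x),Je^*Jq)=C'_{J\Lambda(e),q}(x)
\qquad(x,e\in\cN,\ q\in D_\alpha).
\end{equation}

\section{Definition of measured quantum groupoids}\label{def}

A \emph{co-involution} is a $*$-anti-automorphism $R$ of $M$ with
$R^2=\id$, $R\circ\alpha=\beta$ and
$\varsigma\circ(R*R)\circ\Gamma=\Gamma\circ R$, where $\varsigma$ is the
flip. Let $I$ be an anti-unitary involution of $H$ with $R(x)=Ix^*I$. The
last condition then reads
\begin{equation}\label{coinv}
R\circ C'_{p,q}=C_{Iq,Ip}\circ R .
\end{equation}
For $a\in\cN$ we write $C'_a$ for $C'_{J\Lambda(a),J\Lambda(a)}$.

\begin{defi}[Lesieur]\label{mqg}
A \emph{measured quantum groupoid} $(N,M,\alpha,\beta,\Gamma,T,R,\tau,\nu)$
is a Hopf bimodule with a left invariant $T$, a co-involution $R$, a
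one-parameter automorphism group $\tau$ of $M$ and an n.s.f.\ weight $\nu$
on $N$, such that, for $a,b\in\cN$ and $t\in\mathbb R$:
\begin{enumerate}[({A}1)]
\item $R(C'_a(b^*b))=C'_b(a^*a)$;
\item $\tau_t(C'_a(b^*b))=C'_{\sigma_t(a)}(\sigma_t(b^*b))$;
\item $\sigma_t\circ\beta=\beta\circ\gamma_t$ for a one-parameter
automorphism group $\gamma$ of $N$ with $\nu\circ\gamma_t=\nu$.
\end{enumerate}
\end{defi}

In this section and the next we do not assume (A3).

\begin{lemm}\label{forms}
Let $I$ be an anti-unitary involution of $H$ with
$I\alpha(n)^*I=\beta(n)$. Let $P_t$ be a unitary that implements
$\sigma_t^\nu$ on $\alpha(N)$ and on $\beta(N)$. Define the anti-unitary
$\Theta:H\boxtimes H\to H\otimes H$ by
$\Theta(\xi\otimes\eta)=J\eta\otimes I\xi$. In each of the two groups below,
the three identities are equivalent. The first identity of each group need
only be checked for $\zeta,\eta$ in dense subspaces.
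\begin{gather}
\begin{gathered}
I\pi(\zeta,\eta)^*I=\pi(J\eta,J\zeta),\qquad \Theta X\Theta=X^*,\\
J\hp(\xi,\eta)^*J=\hp(I\eta,I\xi);
\end{gathered}\tag{R}\label{R}\\[4pt]
\begin{gathered}
P_t\pi(\zeta,\eta)P_t^*=\pi(\Delta^{it}\zeta,\Delta^{it}\eta),\qquad
(P_t\otimes\Delta^{it})X=X(\Delta^{it}\otimes P_t),\\
\Delta^{it}\hp(\xi,\eta)\Delta^{-it}=\hp(P_t\xi,P_t\eta).
\end{gathered}\tag{T}\label{T}
\end{gather}
\end{lemm}

\begin{proof}
The first and third identities of each group are the two families of slices
of the second. For \eqref{R}, use $\Theta\lambda_\xi=\rho_{I\xi}J$ and
$\Theta\rho_\eta=\lambda_{J\eta}I$.
\end{proof}

\begin{prop}\label{axioms}
Axioms \textup{(A1)} and \textup{(A2)} are equivalent to
\[
R(\pi(\zeta,\eta))=\pi(J\eta,J\zeta),\qquad
\tau_t(\pi(\zeta,\eta))=\pi(\Delta^{it}\zeta,\Delta^{it}\eta).
\]
When they hold, \eqref{R} and \eqref{T} hold for any $I$ and $P_t$
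implementing $R$ and $\tau_t$. Moreover $X$ is unitary and
\begin{equation}\label{sigmaC}
\sigma_t\circ C_{v,w}=C_{P_tv,P_tw}\circ\sigma_t .
\end{equation}
\end{prop}

\begin{proof}
By normality, (A2) holds with any element of $M$ in place of $b^*b$. We have
$C'_a(\alpha(n))=\alpha(n)\beta(\alpha^{-1}T(a^*a))$. Taking $n=1$ gives
$\tau_t\circ\beta=\beta\circ\sigma^\nu_t$, and then general $n$ gives
$\tau_t\circ\alpha=\alpha\circ\sigma_t^\nu$. So Lemma \ref{forms} applies.

By \eqref{leg}, $C'_a(b^*b)=\pi(\Lambda(b^*b),J\Lambda(a^*a))$. The axioms
are therefore the displayed formulas for $\zeta$ and $J\eta$ in the dense
subspace $\Lambda(\cN^*\cN)$, and Lemma \ref{forms} extends them.

Since $X^*=\Theta X\Theta$ is an isometry, $X$ is unitary. Thus
$\Gamma(x)=X(x\otimes1)X^*$, and \eqref{sigmaC} follows from \eqref{T}.
\end{proof}

From now on, $I$ and $P_t$ are the canonical implementations of $R$ and
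$\tau_t$.

\section{Duality}\label{duality}

\subsection{The dual Hopf bimodule}
Let $\hM$ be the closed span of the operators $\hp(\xi,\eta)$. For any
$M$-module $L$, choose module maps $t_k:L\to H$ with $\sum t_k^*t_k=1$. By
c), $\hp_L(\xi,\eta)=\sum\hp(t_k\xi,t_k\eta)$ belongs to $\hM$. By d),
\begin{equation}\label{product}
\hp_L(\xi,\eta)\,\hp_{L'}(\xi',\eta')
=\hp_{L\boxtimes L'}(\xi\otimes\xi',\eta\otimes\eta').
\end{equation}
By \eqref{bal} and b), with $n$ entire in the first formula,
\begin{equation}\label{basis}
\hp_L(\xi,\eta)\alpha(n)=\hp_L(\beta(\sigma^\nu_{i/2}(n))\xi,\eta),\qquad
\hp_L(\xi,\eta)\hb(n)=\hp_L(\xi,\beta(n)^*\eta).
\end{equation}

\begin{prop}
$\hM$ is a von Neumann algebra. It contains $\alpha(N)$ and $\hb(N)$, and it
commutes with $\beta(N)$.
\end{prop}

\begin{proof}
It is an algebra by \eqref{product}, and it commutes with $\beta(N)$ by a).
Its elements have no common kernel, because $X$ is unitary. By
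\eqref{basis}, it only remains to show that $\hM$ is self-adjoint.

Let $\xi,\eta\in D_\alpha\cap D_\beta$ and $y=\hp(\xi,\eta)^*$. By
\eqref{defX}, $y\Lambda(x)=\Lambda(C_{\eta,\xi}(x))$. Since
$C_{\eta,\xi}(x)^*=C_{\xi,\eta}(x^*)$, we get $\hp(\eta,\xi)^*S\subset Sy$.
By \eqref{R} this reads
\[
\hp(I\xi,I\eta)\Delta^{1/2}\subset\Delta^{1/2}y .
\]
By (W4) and \eqref{T}, the function $\Delta^{it}y\Delta^{-it}$ extends to a
strip, with values in $\hM$ on the lower edge. All its values then lie in
$\hM$, so $y\in\hM$. Lemma \ref{bounded} extends this to all
$\xi\in D_\beta$ and $\eta\in D_\alpha$.
\end{proof}

For $y\in\hM$ put
\[
\hat\Gamma(y)=X^*(y\otimes1)X,\qquad \hat R(y)=Jy^*J,\qquad
\hat\tau_t(y)=\Delta^{it}y\Delta^{-it}.
\]
By \eqref{R} and \eqref{T}, $\hat R$ and $\hat\tau_t$ map $\hM$ onto itself.
We write $\hat C$ and $\hat C'$ for the slices of $\hat\Gamma$.

\begin{prop}
$(N,\hM,\alpha,\hb,\hat\Gamma)$ is a Hopf bimodule with co-involution
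$\hat R$. For $p,q\in D_{\hb}$ and $r,s\in D_\alpha$,
\begin{equation}\label{slices}
\begin{aligned}
\hat C_{p,q}(\hp_L(\xi,\eta))&=\hp_L(\lambda_q^*X_L^*(\xi\otimes p),\eta),\\
\hat C'_{r,s}(\hp_L(\xi,\eta))&=\hp_L(\xi,\rho_r^*X_L(s\otimes\eta)).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
By a) and c), $\hat\Gamma(\alpha(n)\hb(m))=\alpha(n)\otimes\hb(m)$. The
operator $t=X_L\rho_\eta:H\to L\boxtimes H$ is a module map, so c) and d)
give
\[
(t\otimes1)X=(1\otimes X)(X_L\otimes1)(1\otimes t).
\]
Multiply on the left by $X^*\lambda_\xi^*$ and take adjoints:
\[
\hat\Gamma(\hp_L(\xi,\eta))
=(1\otimes\rho_\eta^*X_L^*)(X_L^*\lambda_\xi\otimes1).
\]
Slicing this gives \eqref{slices}. All these slices lie in $\hM$, so
$\hat\Gamma$ takes values in the fiber product. The maps $\hat C$ and
$\hat C'$ act on different variables, so they commute and $\hat\Gamma$ is
co-associative.

Finally, $\hat R\circ\alpha=\hb$, and \eqref{R} gives
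\[
I\rho_r^*X(s\otimes\eta)=\lambda_{Jr}^*\Theta X\Theta(I\eta\otimes Js)
=\lambda_{Jr}^*X^*(I\eta\otimes Js).
\]
Hence $\hat R\circ\hat C'_{r,s}=\hat C_{Js,Jr}\circ\hat R$, which is
\eqref{coinv} for $\hat R$.
\end{proof}

\subsection{The dual weight}

\begin{defi}
Let $\xi\in D_\beta(L)$ and $\eta\in D_\alpha(L)$. The pair $(\xi,\eta)$ is
\emph{square integrable, with vector} $\xi_0\in H$, if
\[
(\xi|x\eta)=(\xi_0|\Lambda(x))\qquad(x\in\cN_\Phi).
\]
Let $\cG\subset\hM\times H$ be the closed span of all the resulting pairs
$(\hp_L(\xi,\eta),\xi_0)$.
\end{defi}

It is enough to test the condition on the core $\cN$. By (W2),
\begin{equation}\label{gen}
(\hp(\xi,J\Lambda(e)),\,Je^*J\xi)\in\cG\qquad(\xi\in D_\beta,\ e\in\cN).
\end{equation}
By \eqref{fubini}, whenever $\pi(\zeta,\eta)\in\cN_\Phi$,
\begin{equation}\label{pairing}
(y\eta|\zeta)=(\xi_0|\Lambda(\pi(\zeta,\eta)))
\qquad\text{for all }(y,\xi_0)\in\cG .
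\end{equation}

To use \eqref{pairing} we need many slices in $\cN_\Phi$. The set
$\mathcal B=\cN\cap R(\cN)$ is stable under $R$ and contains $R(\cN)\cN$.
Since $R(\cN)$ is a dense right ideal, $\Lambda(\mathcal B)$ is dense.

\begin{lemm}
For $b\in\mathcal B$, $e\in\cN$, $v\in D_\beta$ and $w=IJ\Lambda(e)$,
\begin{equation}\label{key}
C_{v,w}(b)=\pi\big(e^*JIv,\ J\Lambda(R(b))\big).
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{coinv} and \eqref{leg},
\[
R(C_{v,w}(b))=C'_{J\Lambda(e),Iv}(R(b))=\pi(\Lambda(R(b)),Je^*JIv).
\]
Apply $R$ and use Proposition \ref{axioms}.
\end{proof}

\begin{prop}\label{weight}
$\cG$ is the graph of a GNS map $\hL$ for an n.s.f.\ weight $\hP$ on $\hM$.
\end{prop}

\begin{proof}
We check the hypotheses of Lemma \ref{graph}.

\emph{Stability.} Let $(\xi',\eta')$ be square integrable with vector
$\xi_0$. Let $\xi\in D_\beta(H)$ and $x\in\cN$. For $\eta\in D_\beta(H)$,
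\[
(\xi\otimes\xi'|\Gamma(x)(\eta\otimes\eta'))=(\xi'|C_{\eta,\xi}(x)\eta')
=(\xi\otimes\xi_0|X(\Lambda(x)\otimes\eta)).
\]
The outer terms are continuous in $\eta$, so they agree for all
$\eta\in H$. For $\eta\in D_\alpha$ the last term is
$(\hp(\xi,\eta)\xi_0|\Lambda(x))$. Thus
$(\xi\otimes\xi',\eta\otimes\eta')$ is square integrable with vector
$\hp(\xi,\eta)\xi_0$. By \eqref{product}, $\cG$ is stable under $\hM$.

\emph{Density.} The vectors in \eqref{gen} are total. The operators in
\eqref{gen} have no common kernel, so they generate a dense left ideal.

\emph{Injectivity.} The left side of \eqref{key} lies in $\cN$. So
\eqref{pairing} and \eqref{defX} give, for all $(y,\xi_0)\in\cG$,
\[
(yJ\Lambda(R(b))\,|\,e^*JIv)=(w\otimes\xi_0\,|\,X(\Lambda(b)\otimes v)).
\]
If $\xi_0=0$, this gives $y=0$. If $y=0$, it gives $\lambda_w\xi_0=0$ for
$w\in IJ\Lambda(\cN)$, because $X$ is onto. By Lemma \ref{bounded} i) the
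same holds for all $w\in D_\beta$, so $\xi_0=0$.
\end{proof}

\subsection{The dual structure}
Hats now denote the modular objects of $\hP$. We use one observation
repeatedly. If $(\xi,\eta)$ is square integrable with vector $\xi_0$, and
$m\in M$ satisfies $m\xi\in D_\beta$, then $(m\xi,\eta)$ is square
integrable with vector $m\xi_0$.

\begin{prop}\label{modular}
We have $\hat\sigma_t\circ\alpha=\alpha\circ\sigma_t^\nu$ and
$\hJ\alpha(n)^*\hJ=\beta(n)$. Moreover, \eqref{R} and \eqref{T} hold with
$\hJ$ and $\hD^{it}$ in place of $I$ and $P_t$.
\end{prop}

\begin{proof}
Let $n$ be entire. By \eqref{basis} and the observation,
$\hL(y\alpha(n))=\beta(\sigma^\nu_{i/2}(n))\hL(y)$ for all $y\in\cN_{\hP}$.
Renaming $n$, this gives
$\beta(n)^*\hat S\subset\hat S\alpha(\sigma^\nu_{i/2}(n))$. Lemma
\ref{polar} yields the first two formulas. In particular, $\hD^{it}$ also
implements $\sigma^\nu_t$ on $\beta(N)$.

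Let $p\in D_\alpha\cap D_{\hb}$ and $q\in D_{\hb}$. Then
$\lambda_q^*X_L^*(\xi\otimes p)=\pi(q,p)^*\xi$. By \eqref{slices} and the
observation,
\begin{equation}\label{comod}
\hL(\hat C_{p,q}(y))=\pi(q,p)^*\hL(y)\qquad(y\in\cN_{\hP}).
\end{equation}
Since $\hat C_{p,q}(y)^*=\hat C_{q,p}(y^*)$, it follows that
\begin{equation}\label{antip}
\pi(p,q)^*\hat S\subset\hat S\,\pi(q,p)^*
\qquad(p,q\in D_\alpha\cap D_{\hb}).
\end{equation}

For $a,b\in\cT$ put $[a,b]=\pi(\Lambda(a),J\Lambda(b))$. By \eqref{leg},
$[a,e^*f]=C'_{J\Lambda(e),J\Lambda(f)}(a)$. Together with Proposition
\ref{axioms}, this gives
\[
[a,b]^*=[a^*,b^*],\qquad R[a,b]=[b,a],\qquad
\tau_z[a,b]=[\sigma_z(a),\sigma_z(b)].
\]
Take $p=\Lambda(b)$ and $q=J\Lambda(a)$. Then $\pi(p,q)=R[a,b]$. Since
$J\Lambda(a)=\Lambda(\sigma_{-i/2}(a^*))$, we also have
$\pi(q,p)=\tau_{-i/2}[a^*,b^*]$. So \eqref{antip} reads
$R(x)^*\hat S\subset\hat S\tau_{i/2}(x)$ for $x$ in the span of the $[a,b]$.
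By Lemma \ref{polar}, $\hJ$ and $\hD^{it}$ implement $R$ and $\tau_t$ on
this span. Lemma \ref{forms} concludes the proof.
\end{proof}

By Haagerup's theorem, $\hP=\nu\circ\alpha^{-1}\circ\hat T$ for a unique
n.s.f.\ operator-valued weight $\hat T$. Put
$\hat\cN=\cN_{\hP}\cap\cN_{\hat T}$.

\begin{theo}\label{dual}
The structure $(N,\hM,\alpha,\hb,\hat\Gamma,\hat T,\hat R,\hat\tau,\nu)$
satisfies Definition \ref{mqg}, except possibly \textup{(A3)}. Its
fundamental unitary is $\hat X=X^*$, that is, $\hat W=\Sigma W^*\Sigma$.

If the original structure satisfies \textup{(A3)}, so does the dual, with
$\hat\gamma_t=\gamma_{-t}$. In particular, the dual of a measured quantum
groupoid is a measured quantum groupoid.
\end{theo}

\begin{proof}
Let $y\in\hat\cN$ and $p\in D_\alpha\cap D_{\hb}$. Then $\hL(y)\in D_\beta$,
and \eqref{comod} reads
\[
\hL(\hat C_{p,q}(y))=\lambda_q^*X^*(\hL(y)\otimes p).
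\]
Sum the squared norms over a basis $(q_i)$:
\[
\hP(\hat C_{p,p}(y^*y))=\|\hL(y)\otimes p\|^2=(\hat T(y^*y)p|p).
\]
For $y\in\cN_{\hat T}$, apply this to $y\alpha(n)$ with $n\in\cN_\nu$. The
form of $(\id*\hP)\hat\Gamma(y^*y)$ then agrees with the bounded operator
$\hat T(y^*y)$ on the dense set of vectors $\alpha(n)p$. Being lower
semi-continuous, the form is bounded, so they agree everywhere. Thus
$\hat T$ is left invariant, and the first display shows that $\hat X=X^*$.

The roles of $\pi$ and $\hp$ are therefore exchanged in the dual. By
Proposition \ref{modular},
\[
\hat R(\hp(\xi,\eta))=\hp(\hJ\eta,\hJ\xi),\qquad
\hat\tau_t(\hp(\xi,\eta))=\hp(\hD^{it}\xi,\hD^{it}\eta).
\]
By Proposition \ref{axioms}, these are (A1) and (A2) for the dual.

Assume (A3), and let $n$ be entire for $\gamma$. If $(\xi,\eta)$ is square
integrable with vector $\xi_0$, then by (W1) so is $(\xi,\beta(n)^*\eta)$,
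with vector $J\beta(\gamma_{i/2}(n^*))J\xi_0$. By \eqref{basis},
\[
\hL(y\hb(n))=J\beta(\gamma_{i/2}(n^*))J\hL(y).
\]
Renaming $n$, we get
$J\beta(n)J\hat S\subset\hat S\hb(\gamma_{-i/2}(n))$. Lemma \ref{polar},
with $\theta_z=\gamma_{-z}$, gives
$\hat\sigma_t\circ\hb=\hb\circ\gamma_{-t}$.
\end{proof}

\subsection{Bi-duality}

\begin{theo}\label{bidual}
The bi-dual coincides with $(N,M,\alpha,\beta,\Gamma,T,R,\tau,\nu)$, and its
GNS map is $\Lambda$. In particular, $\hJ$ and $\hD^{it}$ implement $R$ and
$\tau_t$ on $M$.
\end{theo}

\begin{proof}
Denote the objects of the bi-dual by an index $2$. We have $\beta_2=\beta$
by Proposition \ref{modular}. Since $\hat X=X^*$, the algebra $M_2\subset M$
is the closed span of the $\pi(\zeta,\eta)$, and $\Gamma_2$ is the
restriction of $\Gamma$. By Proposition \ref{modular} again, $R_2$ and
$\tau_2$ are the restrictions of $R$ and $\tau$. It remains to show that
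$M_2=M$ and $\Lambda_2=\Lambda$.

Let $(\zeta,\eta)$ be square integrable for the dual, with vector $\zeta_0$,
and let $x\in M_2$ be the corresponding slice. For $\xi\in D_\beta$ and
$e\in\cN$, formula \eqref{fubini} for the dual and \eqref{gen} give
\[
(xJ\Lambda(e)|\xi)=(\zeta|\hp(\xi,J\Lambda(e))\eta)=(\zeta_0|Je^*J\xi).
\]
By (W2), $x\in\cN_\Phi$ and $\Lambda(x)=\zeta_0$. Hence
$\Lambda_2\subset\Lambda$ and $S_2\subset S$.

Conversely, \eqref{pairing} says that $(\zeta,\eta)$ is square integrable
for the dual whenever $\pi(\zeta,\eta)\in\cN_\Phi$. So the elements
\eqref{key} lie in the domain of $\Lambda_2$. This domain then contains the
span $\mathfrak n$ of all $C_{v,w}(b)$ with $v,w\in D_\beta$ and $b\in\cN$.
Indeed $\Lambda_2$ is closed, so by \eqref{defX} we may approximate
$\lambda_w$ using Lemma \ref{bounded} i), and $b$ by $c_ib$, where
$c_i\in R(\cN)$ is bounded and tends strongly to $1$.

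The space $\mathfrak n$ is $\sigma$-invariant by \eqref{sigmaC}. The space
$\Lambda(\mathfrak n)$ is dense because $X$ is onto. The elements of
$\mathfrak n$ have no common kernel, because its closure contains all
$\lambda_w^*\lambda_v$. So $\Lambda(\mathfrak n^*\mathfrak n)$ is a dense
$\Delta^{it}$-invariant subspace of $\mathcal D(S_2)$, and $S_2=S$ by (W3).

Thus $J_2=J$, and $M_2'=JM_2J\subset M'$ gives $M_2=M$. Finally, every
$x\in\cN_\Phi$ satisfies $xJ\Lambda_2(e)=JeJ\Lambda(x)$ for all
$e\in\cN_{\Phi_2}$. By (W2), $\Lambda_2=\Lambda$, and so $T_2=T$.
\end{proof}

\section{Modulus and scaling operator}\label{modulus}

We now assume (A3) and compute the remaining objects of the dual. The
operators $\pi(\zeta,\eta)$ span a dense subspace of $M$ by Theorem
\ref{bidual}, so $R$ commutes with $\tau$ by Proposition \ref{axioms}. Put
\[
\Psi=\Phi\circ R,\qquad \theta_t=\tau_t\sigma_{-t},\qquad
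\kappa_t=R\theta_tR=\tau_t\sigma^\Psi_t .
\]

\subsection{Construction}

\begin{prop}\label{commute}
The weight $\Phi$ is $\kappa_t$-invariant, and the groups $\sigma$,
$\sigma^\Psi$ and $\tau$ commute. The unitaries $Q_t$ defined by
$Q_t\Lambda(x)=\Lambda(\kappa_t(x))$ preserve $D_\alpha$ and $D_{\hb}$, and
\begin{equation}\label{Q}
\kappa_t(\pi(\zeta,\eta))=\pi(Q_t\zeta,\eta),\qquad
\theta_t(\pi(\zeta,\eta))=\pi(\zeta,Q_t\eta).
\end{equation}
\end{prop}

\begin{proof}
Formula \eqref{slices} for the dual is
$C_{v,w}(\pi(\zeta,\eta))=\pi(\lambda_w^*X(\zeta\otimes v),\eta)$. With
\eqref{T} it gives $\tau_tC_{v,w}=C_{P_tv,P_tw}\tau_t$. By \eqref{sigmaC},
$\theta_t$ commutes with all $C_{v,w}$. So $\kappa_t$ commutes with all
$C'_{p,q}$.

For $y=b^*b$ with $b\in\cN_\Phi$, put $\Phi_y=\omega_{J\Lambda(b)}$. By
(W2), $\Phi_y(x)=\Phi_x(y)$ on $\mathcal M_\Phi^+$. Hence $\Phi_y$ is
additive in $y$, and $\Phi_y\le\|y\|\Phi$. Let $\mathcal Y$ be the set of
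elements $C_{v,v}(a^*a)$ with $a\in\cN$, $\|a\|\le1$ and
$\omega_v\circ\beta\le\nu$. It is a $\sigma$-invariant set of positive
contractions, and it contains a net tending to $1$. Let $y_i$ be the
averages of this net under $\sigma$ for a fixed Gaussian probability
measure. For $x\in M$ we have $x\sigma_{-i/2}(y_i)\to x$ and
\[
\|\Lambda(x\sigma_{-i/2}(y_i))\|^2=\Phi_{y_i^2}(x^*x)\le\Phi_{y_i}(x^*x)
\le\sup_{y\in\mathcal Y}\Phi_y(x^*x).
\]
By (W1), $\Phi=\sup_{y\in\mathcal Y}\Phi_y$.

For $y=C_{v,v}(a^*a)$ and $x=b^*b$ with $b\in\cN$, axiom (A1) gives
\[
\Phi_y(x)=\Phi_x(y)=(C'_b(a^*a)v|v)=\omega_v(R(C'_a(x))).
\]
By normality the outer terms agree for all $x\in M$. Replacing $x$ by
$\kappa_t(x)$ amounts to replacing $\omega_v$ by $\omega_v\circ\theta_t$.
Now $\theta_t\circ\beta=\beta\circ\sigma_t^\nu\gamma_{-t}$, so by (A3) this
permutes the vector functionals with $\omega_v\circ\beta\le\nu$. Hence
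$\Phi\circ\kappa_t=\Phi$.

It follows that $Q_t$ is unitary and commutes with $J$ and $\Delta$. It
implements $\sigma_t^\nu\gamma_{-t}$ on $\alpha(N)$ and $\hb(N)$, so it
preserves bounded vectors. The first formula in \eqref{Q} follows from
\eqref{leg} and Lemma \ref{bounded} i). The second follows by applying $R$.
By \eqref{Q} and Proposition \ref{axioms}, $\kappa_s$, $\theta_t$ and
$\tau_r$ commute with each other. Hence so do $\sigma^\Psi$, $\sigma$ and
$\tau$.
\end{proof}

We can now apply Vaes' theorem \cite[5.2 and \S\S1--4]{V}. It gives unique
positive nonsingular operators $\delta$, affiliated with $M$, and $\lambda$,
affiliated with its center, such that
$[D\Psi:D\Phi]_t=\lambda^{it^2/2}\delta^{it}$. These are the \emph{modulus}
and the \emph{scaling operator}. The theorem also provides the following.
\begin{itemize}
\item We have $\sigma_t(\delta^{is})=\lambda^{ist}\delta^{is}$.
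\item The weight $\Psi$ has a GNS map $\Lambda_\delta$ into $H$, formally
$\Lambda(x\delta^{1/2})$, on which $\delta^{it}J\delta^{it}J\Delta^{it}$
acts as $\sigma_t^\Psi$.
\item There are bounded functions $e_n$ of $(\lambda,\delta)$ such that
$z\mapsto\delta^ze_n$ is an entire $M$-valued function, and
$\sigma_z(e_n)=\sigma_z^\Psi(e_n)\to1$ boundedly and $*$-strongly.
\item For $x\in\cN_\Psi$, we have
$\Lambda(x\delta^{1/2}e_n)=\Lambda_\delta(xe_n)$.
\end{itemize}

Since $R([D\Psi:D\Phi]_{-t})=[D\Psi:D\Phi]_t$, we get $R(\lambda)=\lambda$
and $R(\delta)=\delta^{-1}$. By (W1) and Proposition \ref{commute},
$\Phi\circ\tau_{-t}=\Phi\circ\sigma_t^\Psi=\Phi_{\lambda^t}$. Applying $R$
gives $\Psi\circ\tau_{-t}=\Psi_{\lambda^t}$. So $\tau$ fixes the cocycle,
and therefore $\lambda$ and $\delta$.

Thus $P_t=P^{it}$, where
\[
P^{it}\Lambda(x)=\lambda^{t/2}\Lambda(\tau_t(x))
\]
for $x\in\cN_\Phi$ supported by a spectral projection on which
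$\log\lambda$ is bounded. The unitaries $P^{it}$ commute with $J$, $\Delta$
and $\delta$. Define a positive operator $D$ and an anti-unitary
$\mathcal J$ by
\[
D^{it}=P^{it}J\delta^{it}J,\qquad
\mathcal J\Lambda_\delta(x)=\Lambda(R(x^*)).
\]
By (W1), $D^{it}\Lambda(x)=\Lambda(\tau_t(x)\delta^{-it})$ for
$x\in\cN_\Phi$.

\subsection{Fundamental objects of the dual}

\begin{prop}\label{F}
We have $\hat F=\mathcal JD^{-1/2}$.
\end{prop}

\begin{proof}
\emph{Step 1: the action of $\mathcal JD^{-1/2}$.} Let
$x\in\cN_\Phi\cap\mathcal D(\tau_{i/2})$, put $x_1=\tau_{i/2}(x)$, and
suppose $R(x_1^*)\in\cN_\Phi$. The function $\tau_z(x)\delta^{-iz}e_n$ is
bounded and analytic for $0\le\operatorname{Im}z\le\frac12$. The map
$\Lambda$ sends its values at $t$ and $t+\frac i2$ to $D^{it}\Lambda(xe_n)$
and $D^{it}\Lambda_\delta(x_1e_n)$. Integrate against a Gaussian $g$ and
shift the contour:
\[
D^{-1/2}\int g(t)D^{it}\Lambda(xe_n)\,dt
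=\int g(t)D^{it}\Lambda_\delta(x_1e_n)\,dt .
\]
Let $g$ concentrate at $0$, and then let $n\to\infty$. We get
$\mathcal JD^{-1/2}\Lambda(x)=\Lambda(R(x_1^*))$.

\emph{Step 2: $\hat F\subset\mathcal JD^{-1/2}$.} Let $\mathcal K$ be the
set of pairs $(p,q)$ of vectors of $D_\alpha\cap D_{\hb}$ such that
$\pi(p,q)$ and $\pi(q,p)$ lie in $\cN_\Phi$. For such a pair,
\eqref{pairing} gives
\begin{equation}\label{Fpq}
\hat F\Lambda(\pi(p,q))=\Lambda(\pi(q,p)).
\end{equation}
By \eqref{antip}, (W4) and Theorem \ref{bidual},
$R(\tau_{i/2}(\pi(p,q))^*)=\pi(q,p)$. So by Step 1, $\hat F$ and
$\mathcal JD^{-1/2}$ agree on the vectors $\Lambda(\pi(p,q))$. We show that
these vectors span a core for $\hat F$.

The space $\mathcal V=D_\alpha\cap D_{\hb}\cap\hJ\hL(\cN_{\hP})$ is dense.
Indeed, by Lemma \ref{bounded} ii), $D_\alpha\cap D_{\hb}\cap\hL(\cN_{\hP})$
is dense. Gaussian averages of its vectors under $\hD^{it}$ remain bounded,
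by (A3) for the dual. They have the form
$\hL(b)=\hJ\hL(\hat\sigma_{i/2}(b)^*)$, so they lie in $\mathcal V$.

Since $\mathcal V$ is stable under $\hM'$ and $\hD^{it}$, we have
$\mathcal V=\hJ\hL(\mathfrak e)$ for a $\hat\sigma$-invariant left ideal
$\mathfrak e\subset\hat\cN$. Let $p=\hJ\hL(g)$ and $q=\hJ\hL(f)$ lie in
$\mathcal V$. By \eqref{gen} for the dual and Theorem \ref{bidual},
$(p,q)\in\mathcal K$ and $\Lambda(\pi(p,q))=\hJ\hL(f^*g)$. By (W3), these
vectors span a core for $\hat F$.

\emph{Step 3: equality.} Put $u_t=Q_t\Delta^{-it}$. Then
$u_t\Lambda(x)=\Lambda(\kappa_t\sigma_{-t}(x))$, so $u_t=\delta^{it}D^{it}$.
By \eqref{Q}, $\kappa_t\sigma_{-t}(\pi(p,q))=\pi(u_tp,u_tq)$. Hence $u_t$
preserves $\mathcal K$ and, by \eqref{Fpq}, commutes with $\hat F$. Also
$\delta^{it}$ commutes with $\hD$, because $\tau$ fixes $\delta$. So
$\mathcal D(\hat F)$ is $D^{it}$-invariant, and it is a core for $D^{-1/2}$
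by (W3).
\end{proof}

\begin{theo}\label{formulas}
The dual of a measured quantum groupoid has the following objects.
\begin{enumerate}[i)]
\item $\hD^{it}=P^{it}J\delta^{it}J$, so $\hD$ is the closure of
$PJ\delta^{-1}J$; and $\hJ\Lambda_\delta(x)=\Lambda(R(x^*))$ for
$x\in\cN_\Psi$.
\item $\hat\lambda=\lambda^{-1}$ and $\hat P=P$. In particular
$\hat\tau_t(y)=P^{it}yP^{-it}$ for $y\in\hM$.
\item $\hat\delta^{it}=P^{-it}J\delta^{-it}J\delta^{-it}\Delta^{-it}$.
\end{enumerate}
\end{theo}

\begin{proof}
i) Apply uniqueness of the polar decomposition to Proposition \ref{F}.

ii) By i), $\hD^{it}\Delta^{is}=\lambda^{ist}\Delta^{is}\hD^{it}$. The same
relation for the dual gives $\hat\lambda=\lambda^{-1}$. Let
$y=\hp(\xi,J\Lambda(e))$, with $\log\lambda$ bounded on the central support
of $e$. By \eqref{T},
$\hat\tau_t(y)=\hp(P^{it}\xi,J\Lambda(\lambda^{t/2}\tau_t(e)))$. So
\eqref{gen} gives $\hL(\hat\tau_t(y))=\lambda^{t/2}P^{it}\hL(y)$, which
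means $\hat P=P$.

iii) Statement i) for the dual reads
$\Delta^{it}=P^{it}\hJ\hat\delta^{it}\hJ$. Hence
$\hat\delta^{it}=P^{-it}\hJ\Delta^{it}\hJ$. By i), $\hJ\Delta^{it}\hJ$ sends
$\Lambda_\delta(x)$ to $\Lambda_\delta(\sigma^\Psi_{-t}(x))$. So it equals
$J\delta^{-it}J\delta^{-it}\Delta^{-it}$.
\end{proof}

\begin{rema}
In \cite{L}, the map $\hL$ is defined using only square integrable pairs of
vectors in $D_\alpha\cap D_\beta$. This gives the same map. Such pairs are
stable under tensor products, so their closed graph is an $\hM$-module. By
\eqref{pairing} for the dual, its domain contains every
$\hp(\xi,\eta)\in\cN_{\hP}$ with $\xi,\eta\in D_\alpha\cap D_\beta$. These
elements form a $\hat\sigma$-invariant set, by \eqref{Q} for the dual. They
have no common kernel, by the density of $\mathcal V$ for the dual. So they
generate a core, by (W3).
\end{rema}

\section{Unitarity without an antipode}\label{unitarity}

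Lesieur also proves unitarity when $R$ and $\tau$ are not given. In the
present notation, Kustermans' argument for this reduces to the operator
identity \eqref{kus} below.

\begin{theo}
Suppose a Hopf bimodule has a left invariant and a right invariant n.s.f.\
operator-valued weight. Then $X$ is unitary. Hence $W$ is a
pseudo-multiplicative unitary that implements $\Gamma$.
\end{theo}

\begin{proof}
Let $\Lambda'$ and $\cN'$ be the objects of the right invariant weight in
the standard space $H$, and put $\hat\alpha(n)=J\beta(n)^*J$. The mirror
image of Proposition \ref{X} gives an isometry
$Y:H{}_\beta\otimes_{\hat\alpha}H\to H\boxtimes H$, with the mirror images
of \eqref{right} and a)--d).

For $c\in\cN$, $d\in D_{\hat\alpha}$ and $v\in D_\beta$, put
\[
k=\rho_d^*Y^*X\lambda_{\Lambda(c)},\qquad
x_v=\rho_{c^*d}^*Y^*\lambda_v=\rho_d^*Y^*\Gamma(c)\lambda_v\in M .
\]
By b), c) and their mirror images, $k\beta(n)=\hb(n)k$ and
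$k\hat\alpha(n)=\alpha(n)k$. By \eqref{right}, $x_vJ\Lambda(e)=JeJkv$ for
$e\in\cN$. So $x_v\in\cN$ and $\Lambda(x_v)=kv$.

The mirror image of d) gives
$\Gamma(x_v)=\rho_{c^*d}^*(1\otimes Y^*)(Y^*\otimes1)\lambda_v$. Therefore
\[
(1\otimes JeJ)X(kv\otimes\xi)=\Gamma(x_v)(\xi\otimes J\Lambda(e))
=(1\otimes JeJk)Y^*(v\otimes\xi).
\]
Thus $X(k\otimes1)=(1\otimes k)Y^*$, and so
\begin{equation}\label{kus}
X(k\otimes1)Y=1\otimes k .
\end{equation}

Let $K$ be the closed span of the ranges of all the operators $k$. By
\eqref{kus}, $H\boxtimes K\subset X(K\otimes H)$. For $b,f\in\cN'$ and
$d=\Lambda'(b)$, the mirror image of \eqref{right} gives
$C_{v,J\Lambda'(f)}(b^*c)=x_{Jf^*Jv}$. By \eqref{defX}, it follows that
$X(H\otimes H)\subset H\boxtimes K$. Since $X$ is injective, these two
inclusions force $K=H$. Hence $X$ is onto.
\end{proof}

\begin{thebibliography}{MNW}

\bibitem[C]{C} A. Connes, On the spatial theory of von Neumann algebras,
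\emph{J. Funct. Anal.} 35 (1980).

\bibitem[E1]{E1} M. Enock, Inclusions of von Neumann algebras and quantum
groupo\"{\i}ds II, \emph{J. Funct. Anal.} 178 (2000).

\bibitem[E2]{E2} M. Enock, Measured quantum groupoids in action,
\emph{M\'em. Soc. Math. Fr.} 114 (2008), arXiv:0710.5364; see also On
Lesieur's measured quantum groupoids, arXiv:0706.1472.

\bibitem[EN]{EN} M. Enock and R. Nest, Irreducible inclusions of factors,
multiplicative unitaries, and Kac algebras, \emph{J. Funct. Anal.} 137
(1996).

\bibitem[ES]{ES} M. Enock and J.-M. Schwartz, \emph{Kac algebras and duality
of locally compact groups}, Springer, 1992.

\bibitem[EV]{EV} M. Enock and J.-M. Vallin, Inclusions of von Neumann
algebras and quantum groupo\"{\i}ds, \emph{J. Funct. Anal.} 172 (2000).

\bibitem[H]{H} U. Haagerup, Operator valued weights in von Neumann algebras
I, II, \emph{J. Funct. Anal.} 32 and 33 (1979).

\bibitem[KV1]{KV1} J. Kustermans and S. Vaes, Locally compact quantum
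groups, \emph{Ann. Sci. \'Ecole Norm. Sup.} 33 (2000).

\bibitem[KV2]{KV2} J. Kustermans and S. Vaes, Locally compact quantum groups
in the von Neumann algebraic setting, \emph{Math. Scand.} 92 (2003).

\bibitem[L]{L} F. Lesieur, Measured quantum groupoids, \emph{M\'em. Soc.
Math. Fr.} 109 (2007), arXiv:math/0504104.

\bibitem[MNW]{MNW} T. Masuda, Y. Nakagami and S. L. Woronowicz, A
$C^*$-algebraic framework for quantum groups, \emph{Internat. J. Math.} 14
(2003), arXiv:math/0309338.

\bibitem[OOT]{OOT} R. Okayasu, N. Ozawa and R. Tomatsu, Haagerup
approximation property via bimodules, arXiv:1501.06293, Theorem 1.

\bibitem[S]{S} J.-L. Sauvageot, Sur le produit tensoriel relatif d'espaces
de Hilbert, \emph{J. Operator Theory} 9 (1983).

\bibitem[St]{St} \c S. Str\u atil\u a, \emph{Modular theory in operator
algebras}, Abacus Press, 1981.

\bibitem[T]{T} M. Takesaki, \emph{Theory of operator algebras II}, Springer,
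2003.

\bibitem[V]{V} S. Vaes, A Radon--Nikodym theorem for von Neumann algebras,
\emph{J. Operator Theory} 46 (2001), arXiv:math/9811122.

\bibitem[Val]{Val} J.-M. Vallin, Bimodules de Hopf et poids op\'eratoriels
de Haar, \emph{J. Operator Theory} 35 (1996).

\bibitem[VD]{VD} A. Van Daele, Locally compact quantum groups. A von Neumann
algebra approach, \emph{SIGMA} 10 (2014), 082, arXiv:math/0602212.

\end{thebibliography}

\end{document}
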